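\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QHD}{$\mathbb{Q}$HD}
\newcommand{\LWN}{\mathcal{L}\cup\mathcal{W}\cup\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\eps}{\varepsilon}

\title{The Genus of a Rational Blowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every surface singularity with a rational homology disk smoothing, we
determine the least genus of a relation between positive Dehn twists that
realizes the rational blowdown of its resolution by monodromy substitution. The
genus is zero for the three families treated by Endo, Mark and Van Horn-Morris,
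two for the family $\mathcal C^4$, and one in all other cases. We show that those
three families are the only symplectic plumbing trees, smoothable or not, that
admit a planar substitution. Our genus one relations also give rational blowdowns
along two new two-parameter families of graphs with two nodes.
\end{abstract}

\maketitle

\section{Introduction}

A rational blowdown \cite{FS1} removes a plumbing of spheres from a 4-manifold
and glues in a rational homology ball. If the manifold carries a Lefschetz
fibration, one would like to perform the operation by editing the monodromy, so
that the result is again a Lefschetz fibration. Endo, Mark and Van Horn-Morris
\cite{EMV} did this for three families of plumbings, using relations on planar
surfaces, and asked about the remaining families. Here we treat every plumbing
that comes from a rational homology disk (\QHD) smoothing, and find the least
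genus of the surface that is needed.

A \emph{plumbing graph} $\Gamma$ will be a negative-definite tree of spheres with
$N$ vertices, whose weights $-e_v$ are at most $-2$. We write $P_\Gamma$ for the
plumbing and $d_v$ for the valence of $v$, and call $v$ \emph{bad} if $d_v>e_v$.
The class $K_\Gamma\in H^2(P_\Gamma)$ is defined by $K_\Gamma\cdot v=e_v-2$. This
is the adjunction formula for symplectic spheres.

Let $S$ be a compact surface with boundary. A \emph{positive word} is a word $w$
in right-handed Dehn twists about homologically nontrivial curves of $S$. It
determines a Lefschetz fibration $W(w)\to D^2$, whose total space is Stein. A
\emph{substitution for $\Gamma$} is a relation $w_1=w_2$ between positive words
in $\Mod(S,\partial S)$ such that
\begin{enumerate}
\item $W(w_1)$ is diffeomorphic to $P_\Gamma$, with canonical class $K_\Gamma$;
\item $W(w_2)$ is a rational homology ball.
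\end{enumerate}
The condition on the canonical class is automatic for all the families named
below (Lemma \ref{chern}). Suppose that $S$ lies in the fiber of a Lefschetz
fibration $X$ with monodromy $w_1\cdot w'$. Then $X$ contains $P_\Gamma$, and the
fibration with monodromy $w_2\cdot w'$ is the rational blowdown of $X$ along
$P_\Gamma$. We let $g(\Gamma)$ be the least genus of $S$ among all substitutions
for $\Gamma$, and put $g(\Gamma)=\infty$ if there are none.

\medskip\noindent
{\bf Examples:} 1) The lantern relation is a planar substitution for a single
$-4$ sphere \cite{EG}. The main theorem of \cite{EMV} gives $g(\Gamma)=0$ for the
chains $\mathcal L$ with continued fraction $p^2/(pq-1)$, and for the
three-legged families $\mathcal W$ and $\mathcal N$ of \cite{SSW}.

2) Choi \cite{Choi} found genus one substitutions for all other three-legged
graphs with a \QHD\ smoothing. His theorem does not cover the four-legged graphs.

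\medskip
The four-legged graphs belong to the following families. Let
$(\alpha,\beta,\gamma,\delta)$ be one of
\[
\mathcal A:\ (3,3,3,4),\qquad \mathcal B:\ (4,2,4,3),\qquad
\mathcal C:\ (2,3,6,2),
\]
and let $p\ge\gamma$ and $q\ge2$. Form the chain whose numbers $e_v$ are
\[
\alpha,\ \underbrace{2,\dots,2}_{p-\gamma},\ \mathbf 3,\
\underbrace{2,\dots,2}_{q-2},\ \delta,\ q .
\]
Let $c$ be its second vertex and $u$ the vertex in boldface. Attach a leaf of
weight $-\beta$ to $c$ and a leaf of weight $-p$ to $u$. We call the result
$\mathcal A(p,q)$, $\mathcal B(p,q)$ or $\mathcal C(p,q)$. The vertex $c$ is bad.
If $p=\gamma$ then $c=u$, and we obtain the four-legged families $\mathcal A^4$,
$\mathcal B^4$, $\mathcal C^4$. If $p>\gamma$ the graph has two nodes.

Bhupal and Stipsicz \cite{BS} listed the graphs of the weighted homogeneous
singularities with a \QHD\ smoothing. Their list consists of $\LWN$, the families
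$\mathcal A^4,\mathcal B^4,\mathcal C^4$, and seven three-legged families in
which the center has weight $-2$ and two legs have length one. By the recent
solution of Wahl's conjecture \cite{BPSS}, every normal surface singularity with
a \QHD\ smoothing is weighted homogeneous, so the list is complete. The results
above suggest that genus one should always suffice. This fails for exactly one
family.

\begin{theorem}\label{main}
Let $\Gamma$ be the minimal resolution graph of a normal surface singularity with
a \QHD\ smoothing. Then the rational blowdown along $\Gamma$ is realized by a
monodromy substitution, and
\[
g(\Gamma)=\begin{cases}
0&\text{if }\Gamma\in\LWN,\\
2&\text{if }\Gamma\in\mathcal C^4,\\
1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The two main ingredients apply beyond smoothable singularities. The first is a
converse to the theorem of \cite{EMV}.

\begin{theorem}\label{planar}
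A plumbing graph $\Gamma$ has $g(\Gamma)=0$ if and only if $\Gamma\in\LWN$.
\end{theorem}

\begin{theorem}\label{ABC}
For all admissible $p$ and $q$,
\[
g(\mathcal A(p,q))=g(\mathcal B(p,q))=1,\qquad g(\mathcal C(p,q))\ge2 .
\]
\end{theorem}

Beke, Plamenevskaya and Starkston \cite{BPS} discovered that the links of the
two-node graphs $\mathcal C(p,q)$ have Stein rational ball fillings, although no
\QHD\ smoothing exists. Their graph $G_{k,n}$ is $\mathcal C(k+7,n+1)$. They
suggested that $\mathcal A^4$ and $\mathcal B^4$ might extend in a similar way,
and Theorem \ref{ABC} supplies such extensions in the setting of Lefschetz
fibrations. The proof of Theorem \ref{planar} shows that a bad vertex is needed
for this phenomenon: if $\Gamma$ has none, and the canonical contact structure on
its link has a rational ball symplectic filling, then $\Gamma\in\LWN$. For earlier
work on smoothings of graphs without bad vertices, see \cite{Beke}.

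Some questions remain. We do not compare the balls given by our genus one
relations with Milnor fibers. For the two-node graphs, we do not identify the
contact structure on the boundary with the canonical one. We do not know whether
$g(\mathcal C(p,q))=2$ for $p>6$, or which graphs have $g(\Gamma)<\infty$.

\medskip\noindent
{\bf Organization:} Section \ref{relsec} constructs the relations, and Section
\ref{kirbysec} identifies the plumbings that they describe. Section
\ref{planarsec} proves Theorem \ref{planar}. Section \ref{onesec} gives the
obstruction in genus one and completes the proofs of Theorems \ref{main} and
\ref{ABC}. The last section computes the homology of the new rational balls.

\section{Monodromy relations}\label{relsec}

We first dispose of the condition on the canonical class.

\begin{lemma}\label{chern}
Suppose that $w_1=w_2$ are positive words, that $W(w_1)\cong P_\Gamma$, and that
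$W(w_2)$ is a rational ball. Then the canonical class $K$ of $W(w_1)$ has
$K^2=-N$. If $K_\Gamma^2=-N$, then $K=K_\Gamma$, possibly after reversing the
orientations of all the spheres.
\end{lemma}

\begin{proof}
The two Stein manifolds fill the same contact manifold, so $K^2-2\chi-3\sigma$ is
the same for both. This gives $K^2=-N$. The adjunction inequality for Stein
surfaces gives $|K\cdot v|\le e_v-2$ for every vertex. All entries of the inverse
of the intersection matrix are negative. Hence $|K^2|\le|K_\Gamma^2|$, with
equality only if $K=\pm K_\Gamma$.
\end{proof}

The equality $K_\Gamma^2=-N$ holds for all graphs in the classes defined in
\cite{SSW}, and in particular for all graphs with a \QHD\ smoothing. Our three
families lie in those classes. Indeed, start from the star with center $-1$ and
leaves $-\alpha,-\beta,-\gamma$. Blow up $p-\gamma$ times along the edge from the
$-1$ vertex to the third leaf. Then blow up the $-1$ vertex, blow up $q-1$ times
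along the edge to the new leaf, and change the final $-1$ to $-\delta$.

We use one letter for a curve and its right-handed twist, and one letter for a
hole and the curve parallel to it. Our tool is the \emph{daisy relation} of
\cite{EMV}. Let $R$ be a planar surface with boundary curves $x,z_1,\dots,z_k$.
Choose disjoint arcs from $x$ to the $z_i$, and let the \emph{petal} $y_i$ be the
band sum of $x$ and $z_i$ along the $i$th arc. Then
\begin{equation}\label{daisy}
x^{k-2}z_1\cdots z_k=y_1\cdots y_k,
\end{equation}
when the arcs are numbered in the appropriate cyclic order along $x$. The left
side is central in $\Mod(R,\partial R)$, so the product on the right may begin
with any petal. We call $x$ the \emph{center}.

\subsection{Relations for the families $\mathcal A$ and $\mathcal B$}

Put $\eps=1$ for $\mathcal A(p,q)$ and $\eps=0$ for $\mathcal B(p,q)$. Draw a
torus as a square with opposite sides identified, and let $b$ be the curve given
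by the top and bottom sides. Make holes along the middle horizontal line, and
draw vertical curves $a_1,\dots,a_5$ between them, in the following order:
\[
o\quad\overset{a_1}{\Big|}\quad
\underbrace{m_1\ \cdots\ m_{q-1}}_{z_m}\quad h_1\quad\overset{a_2}{\Big|}\quad
\underbrace{l_1\ \cdots\ l_{p-1}}_{z_l}\quad\overset{a_3}{\Big|}\quad
h_2\quad\overset{a_4}{\Big|}\quad h_3\quad\overset{a_5}{\Big|}
\]
The hole $h_1$ is present only if $\eps=1$. The curves $z_m$ and $z_l$ are convex
and enclose the indicated holes. Call this surface $S$. It has $p+q+\eps+1$ holes,
so $b_1(S)=p+q+\eps+2$.

Let $b'=a_5a_4^{-1}\,b\,a_4a_5^{-1}$. This is the twist about the curve obtained
by pushing $b$ across $h_3$. Write $\mathbf m=m_1\cdots m_{q-1}$,
$\mathbf l=l_1\cdots l_{p-1}$ and
$D=z_m\,\mathbf m\,z_l\,\mathbf l\,h_1^\eps h_2h_3$. Set
\begin{equation}\label{w1}
w_1=\begin{cases}
D\,a_1a_2^{q-1}a_3^{p-3}\cdot b\cdot a_3a_4\cdot b'&\text{if }\eps=1,\\
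D\,a_1a_2^{q-1}a_3^{p-4}\cdot b\cdot a_3a_5\cdot b&\text{if }\eps=0.
\end{cases}
\end{equation}
Words of this shape have been used to describe plumbings with a bad vertex in
\cite{EO,Choi}. As in \cite{Choi}, our computation passes through words that
contain left-handed twists.

\begin{theorem}\label{relation}
In $\Mod(S,\partial S)$, the word $w_1$ is equal to a product $w_2$ of $b_1(S)$
right-handed twists.
\end{theorem}

\begin{proof}
It suffices to factor a conjugate of $w_1$, and we write $\sim$ for conjugacy. Let
$J=ba_3a_5b$. The braid relations give
\[
a_3J=Ja_5,\qquad a_5J=Ja_3,\qquad ba_3a_4b'=Ja_4a_5^{-1}.
\]
The twists $a_i$ commute with one another and with $D$. So in both cases
\begin{equation}\label{start}
w_1\sim D\,a_1a_4^{\eps}a_5^{p-4}a_2^{q-1}J .
\end{equation}
We also have
$a_5^{-2}J=a_5^{-1}Ja_3^{-1}=(a_5^{-1}ba_5)(a_3ba_3^{-1})$. Therefore
\begin{equation}\label{two}
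U:=a_3a_5^{-3}J=a_5^{-1}(a_5^{-2}J)a_5
\end{equation}
is a product of two right-handed twists.

\smallskip\noindent\emph{The action of $J$.}
The chain $a_3,b,a_5$ cuts the torus into two disks. The curve $a_4$ divides the
holes of one disk into a left and a right group, and $a_2$ does the same in the
other disk, where the right group is $l_1,\dots,l_{p-1}$.

The element $a_3a_5J$ is the half twist of the chain. Near the chain it is the
rotation of the torus by $\pi$ that reverses $b$ and exchanges $a_3$ with $a_5$.
Near the holes it is the identity. In a collar of each disk it interpolates by a
half turn, in the same sense for both disks. Since $a_2$ and $a_4$ miss $a_3$ and
$a_5$, this describes the action of $J^{\pm1}$ on them. We choose which vertical
direction to call ``up'' so that the following hold.
\begin{itemize}
\item The curve $a^*=J^{-1}a_2J$ comes down on the left of $o$, runs under $o$,
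$z_m$ and $h_1$, rises between the two groups, runs over $z_l$, and goes down on
the right of $z_l$.
\item The curve $\tilde a=Ja_4J^{-1}$ comes up on the left of $h_2$, runs over
$h_2$, descends between $h_2$ and $h_3$, runs under $h_3$, and goes up on the
right of $h_3$.
\end{itemize}

\smallskip\noindent\emph{The first daisy.}
Consider the planar surface between $a_1$ and $a_4$, outside $z_m$ and $z_l$, with
center $a_4$. Join $a_4$ to $h_2$ horizontally, and to $a_1$ along $b$. Join it to
$z_l$, $h_1$ and $z_m$ by nested arcs that run above the row of holes. Call the
petals $a_3$, $s_0$, $f_l$, $f_1$ and $f_m$, respectively. Then \eqref{daisy} gives
\begin{equation}\label{d1}
a_4^{2+\eps}a_1z_mh_1^\eps z_lh_2=f_m\,G_1f_lG_2,
\end{equation}
where the word $G_1G_2$ consists of $a_3$, $s_0$ and $f_1^\eps$ in some order. All
these petals miss $a_4$ and $a_5$.

\smallskip\noindent\emph{The second daisy.}
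Consider the planar surface between $f_l$ and $a_5$, with center $a_5$. Its other
boundary curves are $h_3$ and the $l_i$. Join $a_5$ to $h_3$ horizontally, which
gives the petal $a_4$. Join it to $f_l$ along $b$, which gives a petal $s$. These
two arcs do not separate the surface, so the arcs to the $l_i$ may all start in
either of the two remaining segments of $a_5$. With the right choice,
\begin{equation}\label{d2}
a_5^{p-1}f_l\,\mathbf l\,h_3=a_4\,x_1\cdots x_{p-1}\,s .
\end{equation}
The curve $s$ is the band sum of $z_l$ and $h_3$ along an arc that runs over
$h_2$. Substituting \eqref{d1} and \eqref{d2} in \eqref{start} gives
\[
w_1\sim a_4^{-1}f_m\cdot G_1x_1\cdots x_{p-1}sG_2\cdot
a_5^{-3}a_2^{q-1}J\,\mathbf m .
\]

A letter of a word can be moved to the right unchanged, at the cost of
conjugating the letters that it passes. Move $a_3$ and $s$ in this way to the end
of the middle factor. If they arrive in the order $sa_3$, rewrite this as
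$a_3(a_3^{-1}sa_3)$. The middle factor becomes $Ha_3s'$, where $H$ is a product of
$p+\eps$ right-handed twists and $s'$ is $s$ or $a_3^{-1}sa_3$. Note that $s'$
commutes with $a_5$. With $s^*=J^{-1}s'J$ we obtain
\begin{equation}\label{almost}
w_1\sim a_4^{-1}f_m\,H\,U\,s^*(a^*)^{q-1}\mathbf m
\sim H\,U\cdot s^*(a^*)^{q-1}\mathbf m\,a_4^{-1}f_m .
\end{equation}

\smallskip\noindent\emph{The third daisy.}
The curve $s$ passes above the arch of $\tilde a$. So it lies in the annulus
between $a_2$ and $\tilde a$ that contains $a_3$, and it encloses all the holes of
that annulus. The same is true of $s'$, because $a_3$ misses $a_2$ and $\tilde a$.
Thus $a_2,\tilde a,s'$ bound a pair of pants. Conjugating by $J$, we see that
$a^*,a_4,s^*$ bound a pair of pants on the right of $a_4$.

The arc from $a_4$ to $z_m$ leaves $a_4$ on the left and passes above the arch of
$a^*$. So the pair of pants bounded by $a_4,z_m,f_m$ misses $a^*$. The two pairs
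of pants and the interior of $z_m$ therefore form a planar surface with boundary
$a^*,s^*,f_m,m_1,\dots,m_{q-1}$. Apply \eqref{daisy} with center $a^*$, choosing
the arc to $s^*$ so that its petal is $a_4$. We get
\[
(a^*)^{q-1}s^*f_m\,\mathbf m=a_4\,Y,
\]
where $Y$ is the product of the other $q$ petals. Since $a_4$ commutes with each
twist on the left, \eqref{almost} becomes $w_1\sim HUY$. This is a product of
$(p+\eps)+2+q=b_1(S)$ right-handed twists.
\end{proof}

\subsection{Relations coming from smoothings}

The remaining upper bounds come from the classical procedure of morsification.
Compare \cite{PC}, where it is used to find positive factorizations.

\begin{proposition}\label{morse}
Let $(V,0)$ be a normal surface singularity, and let $f$ be a function on it that
vanishes at $0$ and has reduced zero divisor. The Milnor fiber of any smoothing of
$V$ is diffeomorphic to $W(w)$, for some positive factorization $w$ of the
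monodromy of the Milnor open book of $f$.
\end{proposition}

\begin{proof}
Realize the smoothing as a family $V_s\subset\C^M$, and extend $f$ to the ambient
space near $0$. Choose a Milnor ball $B$, and choose $\eta>0$ so small that on
$V\cap B\cap\{|f|\le\eta\}$ the function $f$ has no critical points away from $0$
and its fibers are transverse to $\partial B$.

For small $s\ne0$, consider $f$ on $V_s\cap B\cap\{|f|\le\eta\}$. After rounding
corners this manifold is the Milnor fiber, since the omitted region is a collar.
The critical set stays near the origin. It is therefore a compact analytic subset
of $\C^M$, and so is finite. Adding a small generic linear function makes the
critical points nondegenerate, with distinct values. We obtain a Lefschetz
fibration over a disk. By Ehresmann's theorem its boundary is the open book of $f$
on $V$. A null-homologous vanishing cycle would produce a compact complex curve in
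$\C^M$, which is impossible.
\end{proof}

\begin{proposition}\label{upper}
Let $\Gamma$ be the graph of a singularity with a \QHD\ smoothing. There is a
substitution for $\Gamma$, in which $W(w_2)$ is the Milnor fiber, of genus $0$ if
$\Gamma\in\LWN$, of genus $1$ for the other three-legged graphs, and of genus $2$
for the four-legged graphs.
\end{proposition}

\begin{proof}
The singularity is rational. So it also has a smoothing, on the Artin component,
whose Milnor fiber is $P_\Gamma$ \cite{Artin}. Applying Proposition \ref{morse} to
both smoothings with the same $f$ gives a substitution. It remains to choose $f$.

Let $Z=\sum n_vv$ be a positive cycle with $b_v:=-Z\cdot v\ge0$ for all $v$. By
rationality $\mathcal O(-Z)$ is generated by global sections \cite{Lipman}. So
there is an $f$ whose divisor on the resolution is $Z$ together with $b_v$
disjoint transverse disks at each $v$. By A'Campo's formula \cite{AC}, its page has
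Euler characteristic $\sum n_v(2-d_v-b_v)$. The page has $\sum b_v$ boundary
components, so its genus $g$ satisfies
\[
2g-2=\sum n_v(d_v-2)+\sum(n_v-1)b_v .
\]
If there is no bad vertex, take all $n_v=1$. Then $g=0$.

In the other cases the center $c$ has $(e_c,d_c)=(2,3)$ or $(3,4)$, and all legs
but one have length one. Put $n_v=2$ at $c$ and along the initial string of $-2$
vertices of the remaining leg, excluding the last vertex of that leg. Put $n_v=1$
elsewhere. Then all $b_v\ge0$, and the two sums are $d_c-4$ and $2e_c-d_c$. Hence
$g=e_c-1$.
\end{proof}

\section{Kirby diagrams for the plumbings}\label{kirbysec}

\begin{proposition}\label{kirby}
For the words \eqref{w1}, the manifold $W(w_1)$ is the plumbing according to
$\mathcal A(p,q)$ if $\eps=1$, and according to $\mathcal B(p,q)$ if $\eps=0$.
\end{proposition}

\begin{proof}
The manifold is $S\times D^2$ with a 2-handle for each letter. The handles are
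attached on successive pages $S\times\{\theta\}$, with framing $-1$ relative to
the page.

If $\eps=1$, the handle on $h_3$ cancels the 1-handle dual to the horizontal arc
that runs to the right from $h_3$ to $o$. The only other letter meeting this arc is
$b'$. The cancellation fills in $h_3$, replaces $b'$ by $b$, and lowers its framing
by one. So in both cases we have two handles on copies of $b$, at angles
$\theta_1<\theta_2$, with framings $-1$ and $-1-\eps$.

Cut the page along the vertical arc from $o$ to itself. This gives a planar
surface $S_0$, in which $b$ becomes an arc $\rho$. Slide the second handle on $b$
over the first, and cancel the first against the 1-handle dual to the vertical
arc. What remains is the fibration $W_0$ on $S_0$ given by the other letters,
together with a 2-handle attached along
\[
\kappa=\partial(\rho\times[\theta_1,\theta_2]).
\]
Its framing is $-2-\eps$ relative to the disk $\rho\times[\theta_1,\theta_2]$.

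The letters of $W_0$ are disjoint curves, and we simplify $W_0$ to a plumbing as in
\cite[\S3.1]{EMV}. Let $g_1,\dots,g_k$ be the vertical letters in the order in which
they occur, which is also their order from left to right. Slide $g_i$ over
$g_{i+1}$ for $i=1,\dots,k-1$ in turn, and over the outermost letters of $D$ that
lie between them. Slide $z_m$ and $z_l$ over the boundary curves that they enclose.
Then cancel all the 1-handles.

Each consecutive pair $g_i,g_{i+1}$ gives a sphere of square $-2-j$, where $j$ is
the number of outermost letters of $D$ between the two. These spheres form a chain,
whose numbers $e_v$ are
\[
3+\eps,\ \underbrace{2,\dots,2}_{q-2},\ 3,\
\underbrace{2,\dots,2}_{p-4+\eps},\ 4-\eps .
\]
The curve $z_m$ gives a leaf of weight $-q$ on the first vertex. The curve $z_l$
gives a leaf of weight $-p$ on the vertex $u$ between $a_2$ and $a_3$.

It remains to follow $\kappa$. It lies on the belt sphere of the 1-handle with
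cocore $\rho\times D^2$. Each $g_i$ meets this sphere once, and $\kappa$ separates
the last two intersection points from the others. We take the bands for sliding
$g_i$ over $g_{i+1}$ along the segments of this sphere that join consecutive
points. Only the band from $g_{k-2}$ to $g_{k-1}$ crosses $\kappa$, and it does so
once. Hence $\kappa$ becomes a meridian of the next to last vertex of the chain,
which is $c$. It contributes a leaf of weight $-2-\eps$, as required.
\end{proof}

In particular the common boundary of $W(w_1)$ and $W(w_2)$ is a rational homology
sphere. The manifold $W(w_2)$ has no 3-handles, so $b_1(W(w_2))=0$. By Theorem
\ref{relation} it has Euler characteristic one, so it is a rational ball. It
follows that no letter of $w_2$ is null-homologous. With Lemma \ref{chern} we
conclude that
\begin{equation}\label{ABupper}
g(\mathcal A(p,q))\le1,\qquad g(\mathcal B(p,q))\le1 .
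\end{equation}

\section{Planar substitutions}\label{planarsec}

\subsection{Bad vertices}

Suppose that we fill in holes of $S$ by disks, and that a letter $t$ of $w_1$ then
bounds a disk. We write $h\in t$ if the hole $h$ lies in that disk; there is at
least one such hole. In the enlarged fibration $t$ determines a sphere $E_t$ of
square $-1$ in a singular fiber. Different letters give disjoint spheres, even if
their curves coincide.

Call a vertex $v$ \emph{special} if
\[
v=E_{\tau(v)}-\sum_{t\in\ch(v)}E_t
\]
for a letter $\tau(v)$ and a set $\ch(v)$ of $e_v-1$ other letters, and the holes of
$\tau(v)$ are the disjoint union of the holes of the letters in $\ch(v)$. A special
vertex $v'$ is a \emph{child} of $v$, and $v$ is its \emph{parent}, if
$\tau(v')\in\ch(v)$. The argument of this subsection follows Ghiggini, Golla and
Plamenevskaya \cite{GGP}.

\begin{lemma}\label{forest}
Distinct special vertices $v,v'$ have $\tau(v)\ne\tau(v')$ and
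$\ch(v)\cap\ch(v')=\emptyset$. They are adjacent exactly when one is the parent of
the other. Thus each special vertex has at most one parent and at most $e_v-1$
children, and a connected set of special vertices is a rooted tree.
\end{lemma}

\begin{proof}
Write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false. The
number
\[
v\cdot v'=-[\tau(v)=\tau(v')]+[\tau(v)\in\ch(v')]+[\tau(v')\in\ch(v)]
-|\ch(v)\cap\ch(v')|
\]
is $0$ or $1$. If $\tau(v)=\tau(v')$ it would be negative. If
$t\in\ch(v)\cap\ch(v')$ then, say, $\tau(v')\in\ch(v)$. But then $t$ and $\tau(v')$
are distinct members of $\ch(v)$ that share a hole, which is impossible. The rest
follows from the formula.
\end{proof}

\begin{lemma}\label{nobad}
If $g(\Gamma)=0$, then $\Gamma$ has no bad vertex.
\end{lemma}

\begin{proof}
Fill in all holes but one. Then $W(w_1)$ embeds in $D^2\times D^2$ blown up once for
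each letter, where the canonical class is $\sum E_t$. Write a vertex as
$v=-\sum x_tE_t$. Then $\sum x_t^2=e_v$ and $\sum x_t=e_v-2$, so
$\sum x_t(x_t-1)=2$.

Each filled hole $h$ gives a section disjoint from $v$, so
$\sum_{t\ni h}x_t=0$. Hence some $x_t$ is negative. It must equal $-1$, and all the
others must be $0$ or $1$. So every vertex is special, and Lemma \ref{forest} gives
$d_v\le e_v$.
\end{proof}

\subsection{Counting leaves}

We next combine Donaldson's theorem with correction terms. The first step of the
proof is the \emph{cubiquity} obstruction of Greene and Owens \cite{GO}.

\begin{proposition}\label{leaves}
Suppose that $\Gamma$ has no bad vertex and that $K_\Gamma^2=-N$. Suppose also that
the spin$^c$ structure induced by $K_\Gamma$ on $Y=\partial P_\Gamma$ extends over a
rational ball $B$. Then $\Gamma$ has at most three leaves.
\end{proposition}

\begin{proof}
We may assume $N\ge2$. By Donaldson's theorem the form of $M=P_\Gamma\cup-B$ is
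diagonal. After changing its sign, we regard $\Lambda=H_2(P_\Gamma)$ as a sublattice
of the standard lattice $(\Z^N,\langle\,,\rangle)$. The class $K_\Gamma$ extends to a
characteristic vector of norm $N$, which we may take to be $\mathbf 1=(1,\dots,1)$.
Thus $\langle\mathbf 1,v\rangle=e_v-2$. Put
\[
\chi(\lambda)=\tfrac12\langle\lambda,\lambda-\mathbf 1\rangle
=\sum_i\tfrac12\lambda_i(\lambda_i-1).
\]
For a set $T$ of vertices, let $z(T)$ be their sum. Then $\chi(z(T))$ is the number
of components of $T$. So if $T$ is connected, exactly one coordinate of $z(T)$ lies
outside $\{0,1\}$, and it equals $-1$ or $2$.

\smallskip\noindent\emph{Step 1: every coset of $\Lambda$ meets $\{0,1\}^N$.}
For $y\in\Z^N$, the vector $\mathbf 1-2y$ comes from a spin$^c$ structure on $M$. Its
restriction to $Y$ extends over $B$, and so has correction term zero. By
\cite[Corollary 1.5]{OS}, that correction term is the maximum of $(N-|k|^2)/4$ over
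$k\in\mathbf 1-2y+2\Lambda$. Hence some such $k$ has norm $N$, and its coordinates
are all $\pm1$. This proves the claim.

\smallskip\noindent\emph{Step 2: for each $i$ there is a connected $T$ with
$z(T)_i=2$.}
Apply Step 1 to the negative of the $i$th basis vector. We find $\lambda\in\Lambda$
with $\lambda_i\in\{1,2\}$ and all other coordinates in $\{0,1\}$. So
$\chi(\lambda)\le1$ and $\langle\mathbf 1,\lambda\rangle>0$.

A nonnegative combination $\mu$ of vertices can be written as $\sum z(T_j)$ with
$T_1\supset T_2\supset\cdots$. Since there are no bad vertices, we have
$\langle z(T_j),z(T_k)\rangle\ge0$. So $\chi(\mu)$ is at least the total number of
components of the $T_j$. Now write $\lambda=\mu-\mu'$, where $\mu$ and $\mu'$ are
nonnegative with disjoint supports. Then
\[
\chi(\lambda)=\chi(\mu)+\chi(\mu')+\langle\mathbf 1,\mu'\rangle
-\langle\mu,\mu'\rangle\ \ge\ \chi(\mu)+\chi(\mu').
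\]
As $\langle\mathbf 1,\lambda\rangle>0$, we have $\mu\ne0$. It follows that $\mu'=0$
and that $\lambda=z(T)$ for a connected $T$. Then $\chi(\lambda)=1$, so
$\lambda_i=2$.

\smallskip\noindent\emph{Step 3.}
Two vertices cannot have the entry $-1$ in the same coordinate, for their pairing
would then be positive. By Step 2, the positive entries of the vertices in each
coordinate add up to at least $2$. So all coordinates of $z(\Gamma)$ are at least
$1$. Hence one of them, say the $i_0$th, is $2$, and the others are $1$. In
particular, in each coordinate $i\ne i_0$ some vertex has the entry $-1$.

Let $v$ be a leaf with $v_i=-1$. The connected set $\Gamma\setminus v$ has
$z(\Gamma\setminus v)_i=z(\Gamma)_i+1$. This forces $i\ne i_0$, and shows that this
coordinate is $2$. So the $i_0$th coordinate of $z(\Gamma\setminus v)$ is not $2$,
and therefore $v_{i_0}>0$.

If some vertex has the entry $-1$ in coordinate $i_0$, then all $N$ vertices have an
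entry $-1$, and at most three have $v_{i_0}>0$. Otherwise exactly one vertex has no
entry $-1$, and at most two have $v_{i_0}>0$. In both cases there are at most three
leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
One direction is the theorem of \cite{EMV}, together with Lemma \ref{chern}.
Conversely, suppose that $g(\Gamma)=0$, and let $\xi$ be the contact structure
supported by the open book of a planar substitution. By Lemmas \ref{chern} and
\ref{nobad} and Proposition \ref{leaves}, $\Gamma$ is a chain, or a three-legged star
with central weight at most $-3$.

For these graphs, every tight contact structure on $Y$ is obtained by Legendrian
surgery on the plumbing diagram \cite{Honda,Wu}. Stein structures on $P_\Gamma$ that
induce isotopic contact structures have the same canonical class \cite{LM}. Only one
of the Legendrian surgeries has canonical class $K_\Gamma$. Both $\xi$ and the
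canonical contact structure of the singularity link are induced by Stein structures
on $P_\Gamma$ with this class, the latter by the Artin smoothing. So they are
isotopic, and $W(w_2)$ is a rational ball filling of the canonical contact structure.

For a chain, this implies $\Gamma\in\mathcal L$ \cite{Lisca}. For a three-legged star
it implies that $\Gamma$ is on the list of Bhupal and Stipsicz
\cite[Theorem 1.4]{BS}. The graphs on that list with central weight at most $-3$ are
those in $\mathcal W\cup\mathcal N$.
\end{proof}

The hypotheses of Proposition \ref{leaves} also hold if $\Gamma$ has no bad vertex and
the canonical contact structure has a rational ball symplectic filling. The last
paragraph then applies again. This proves the assertion on fillings made in the
introduction.

\section{An obstruction in genus one}\label{onesec}

Throughout this section $\Gamma=\mathcal C(p,q)$. We suppose that $w_1=w_2$ is a
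substitution for $\Gamma$ of genus one, and derive a contradiction. The key numerical
fact is that
\begin{equation}\label{sum}
\sum_v(e_v-2)=p+q-2=N .
\end{equation}
The graph is rational \cite{BPS}, so $\partial P_\Gamma$ is an L-space \cite{Nemethi},
also in the monopole sense \cite{KLT}. We use two facts about Seiberg--Witten
invariants of closed 4-manifolds with $b^+>1$.
\begin{itemize}
\item[(a)] \cite[Theorem 1.3]{FS2} Let $L$ be a basic class whose moduli space has
dimension zero. If an embedded sphere represents $v\ne0$, with $L\cdot v\ge0$ and
$v^2+L\cdot v\ge0$, then $L+2v$ is basic.
\item[(b)] \cite[Theorem 1]{Mich} Let $X_1=P\cup Z$ and $X_2=B\cup Z$, where $P$ and
$B$ are negative definite with $b_1=0$ and their common boundary is a monopole
L-space. If spin$^c$ structures on $X_1$ and $X_2$ agree on $Z$ and have moduli
spaces of dimension zero, then their invariants are equal.
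\end{itemize}

\subsection{Closing the fibrations}

Fill in all the holes of $S$. Append to $w_1$ and $w_2$ one long word of nonseparating
twists, chosen so that the products are trivial on the closed torus and so that its
curves generate the fundamental group of the torus. We obtain genus one Lefschetz
fibrations
\[
X_1=P_\Gamma\cup Z,\qquad X_2=W(w_2)\cup Z
\]
over $S^2$, with fiber class $F$. Each separating letter $t$ gives a sphere $E_t$. By
the classification of genus one fibrations \cite[Chapter 8]{GS}, $X_i$ is an elliptic
surface $E(n_i)$ blown up $s_i$ times. Here $s_i$ is the number of separating letters
of $w_i$, and we may assume $n_i\ge2$. Comparing Euler characteristics and signatures
gives
\[
n_1=n_2=:n,\qquad s_1-s_2=N .
\]
The canonical class of $X_i$ is $K_i=(n-2)F+\sum E_t$. The basic classes are
$jF+\sum\pm E_t$ with $|j|\le n-2$ and $j\equiv n\pmod 2$, and their moduli spaces
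have dimension zero.

Each hole $h$ gives a section over the first disk. The fibration over the second disk
is simply connected, so this section closes up to a class $S_h\in H_2(Z)$. In both
manifolds we have $F\cdot S_h=1$ and $E_t\cdot S_h=[h\in t]$.

For a vertex $v$ and a separating letter $t$ of $w_1$, put $x_t(v)=v\cdot E_t$. Since
$v\cdot F=0$, the adjunction formula reads
\begin{equation}\label{adj}
\sum_tx_t(v)=e_v-2 .
\end{equation}

\begin{lemma}\label{dichotomy}
Either $v$ is special, or $x_t(v)\ge0$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that some $x_t(v)$ is negative. Then $\sum|x_t(v)|\ge e_v$. Choose signs so that
the two basic classes $L_\pm=\pm(n-2)F+\sum\pm E_t$ both evaluate to $\sum|x_t(v)|$ on
$v$. By (a), both classes $L_\pm+2v$ are basic. So the component of $v$ in $H_2(E(n))$
is a multiple $kF$, and $|\pm(n-2)+2k|\le n-2$ forces $k=0$.

Thus $v=-\sum x_t(v)E_t$ and $\sum x_t(v)(x_t(v)-1)=2$. One coefficient is $-1$ and the
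others are $0$ or $1$. The condition on holes follows from $v\cdot S_h=0$.
\end{proof}

Call a separating letter $t$ of $w_1$ \emph{active} if $x_t(v)\ne0$ for some $v$, and
put $c_t=\sum_vx_t(v)$. The \emph{depth} of a hole is the number of active letters that
contain it.

\begin{lemma}\label{depth}
Every hole has depth at most $\sum_{t\ \mathrm{active}}(1-c_t)$.
\end{lemma}

\begin{proof}
Let $G$ be the sum of the classes $E_t$ over the $i$ inactive letters. It is orthogonal
to $H_2(P_\Gamma)$, so it comes from a class in $H_2(Z)$. We also denote the image of
that class in $X_2$ by $G$. In both manifolds $G^2=K\cdot G=-i$.

Twist the two canonical spin$^c$ structures by $G$. The results agree on $Z$ and have
moduli spaces of dimension zero. Since $K_1-2G$ is basic, (b) shows that $K_2-2G$ is
basic. So in $X_2$ we have
\[
G=kF+\sum_{t\in I}E_t
\]
for some $k\ge0$ and some set $I$ of separating letters of $w_2$. Squaring gives
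$|I|=i$. Therefore
\[
n-2+\operatorname{depth}(h)=(K_1-G)\cdot S_h=(K_2-G)\cdot S_h\le n-2+s_2-i .
\]
Finally, $s_2-i=(s_1-i)-N$. Here $s_1-i$ is the number of active letters, and
$N=\sum c_t$ by \eqref{sum} and \eqref{adj}.
\end{proof}

\subsection{The special vertices}

Let $\EE$ be the set of special vertices. An active letter that is not of the form
$\tau(v)$ has $c_t\ge1$. There are active letters, since $\sum c_t=N$. So Lemma
\ref{depth} shows that $\EE\ne\emptyset$.

For $v\in\EE$ and $y\notin\EE$ we have
\begin{equation}\label{prop}
x_{\tau(v)}(y)=y\cdot v+\sum_{t\in\ch(v)}x_t(y).
\end{equation}
In particular $x_{\tau(v)}(y)\ge1$ if $y$ is adjacent to $v$. By \eqref{adj} and Lemma
\ref{forest}, it follows that
\begin{equation}\label{nbrs}
\text{a vertex $y\notin\EE$ has at most $e_y-2$ neighbors in $\EE$.}
\end{equation}
Every vertex of $\Gamma$ other than a leaf has weight $-2$, except for $u$, which has
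weight $-3$. Suppose that two components of $\EE$ were joined by a path with interior
outside $\EE$. By \eqref{nbrs}, its first and last interior vertices would both be $u$,
and $u$ would have two neighbors in $\EE$. This contradicts \eqref{nbrs}. So $\EE$ is
connected, and hence is a rooted tree.

For $v\in\EE$, let $r(v)$ be the number of edges that join a vertex outside $\EE$ to $v$
or to a descendant of $v$. Put $R=\sum_{v\in\EE}r(v)$. Induction on \eqref{prop} gives
$\sum_{y\notin\EE}x_{\tau(v)}(y)\ge r(v)$. Hence
\[
c_{\tau(v)}\ge-1+[v\text{ has a parent}]+r(v),
\]
and so
\[
\sum_{t\ \mathrm{active}}(1-c_t)\le|\EE|+1-R .
\]

Let $H$ be the number of vertices in a longest descending path in $\EE$. Take the $H$
letters $\tau(v)$ along this path, and one letter of $\ch(v)$ for its last vertex. These
are $H+1$ active letters with a common hole. Lemma \ref{depth} therefore gives
\begin{equation}\label{final}
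R\le|\EE|-H .
\end{equation}
We show that \eqref{final} fails.

The vertex $c$ is bad, so $\EE\ne\Gamma$ by Lemma \ref{forest}, and $R\ge1$. Thus $\EE$ is
not a descending path, and some vertex has two children. Only $u$ can have more than one
child, and it has at most two. So $|\EE|-H$ is the size of the smaller of the two branches
below $u$.

\smallskip\noindent\emph{Case $p=6$.}
Here $u$ has four neighbors, three of which are leaves. One of its children is a leaf, so
$|\EE|-H=1$. If $u$ has no parent, it has two neighbors outside $\EE$. If it has a parent,
it has one neighbor outside $\EE$, which is counted both at $u$ and at the parent. Either
way $R\ge2$.

\smallskip\noindent\emph{Case $p>6$.}
By \eqref{nbrs}, $\EE$ contains the $p-6$ vertices of weight $-2$ that lead from $u$ to
$c$, including $c$. It also contains the leaf of weight $-2$ at $c$. As $c$ has at most two
neighbors in $\EE$, its leaf of weight $-3$ is not in $\EE$. So $r\ge1$ at $c$ and at all
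its ancestors.

Suppose that $c$ is a descendant of $u$. Its branch has $p-5$ vertices, so
$|\EE|-H\le p-5$. We have $r\ge1$ at the $p-5$ vertices from $u$ to $c$ inclusive. The third
neighbor of $u$ is either its parent or lies outside $\EE$, and in both cases it adds at
least one more to $R$. So $R\ge p-4$.

Suppose that $c$ is not a descendant of $u$. Then the leaf of weight $-p$ is a child of $u$,
so $|\EE|-H=1$. The vertex $c$ has two neighbors in $\EE$ and at most one child, so it has a
parent. Hence $R\ge2$.

\smallskip
In every case \eqref{final} fails. So $\mathcal C(p,q)$ has no substitution of genus one.

\begin{proof}[Proof of Theorems \ref{ABC} and \ref{main}]
All the graphs in Theorem \ref{ABC} have a bad vertex, so none has a planar substitution, by
Lemma \ref{nobad}. That theorem now follows from \eqref{ABupper} and the obstruction just
proved.

For Theorem \ref{main}, the graph is on the list of \cite{BS}, by \cite{BPSS}. Theorem
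\ref{planar} says when $g(\Gamma)=0$. The other three-legged graphs have $g(\Gamma)\le1$, by
\cite{Choi} or by Proposition \ref{upper}. Theorem \ref{ABC} gives $g(\Gamma)=1$ on
$\mathcal A^4\cup\mathcal B^4$ and $g(\Gamma)\ge2$ on $\mathcal C^4$. Proposition \ref{upper}
gives $g(\Gamma)\le2$ on $\mathcal C^4$.
\end{proof}

\section{An example of substitution}

We compute the first homology of the balls $W(HUY)$ found in Theorem \ref{relation}. It is the
quotient of $H_1(S)$ by the vanishing cycles. Orient the vertical curves in parallel, and the
holes so that $a_4=a_5+h_3$. Write $a=a_5$, $\ell=\sum l_i$ and $m=\sum m_j$.

The letters of $H$ have classes
\[
a+l_i,\qquad m+\ell+\eps h_1+h_2,\qquad\text{and, if }\eps=1,\quad a+h_1+h_3 .
\]
The letters of $Y$ have classes $a-\ell+m_j$ and $m+\ell+h_3$. By \eqref{two}, the letters of
$U$ eliminate $b$ and impose the relation $a_3+a_5=2a+h_2+h_3=0$. Solving in turn, we find
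\[
l_i=-a,\qquad m_j=-pa,\qquad h_3=(pq-1)a,\qquad h_2=((1+\eps)pq-1)a,
\]
and $h_1=-pq\,a$ if $\eps=1$. The one remaining relation is $(2+\eps)pq\,a=0$. So the ball for
$\mathcal A(p,q)$ has $H_1\cong\Z/3pq$, and the ball for $\mathcal B(p,q)$ has
$H_1\cong\Z/2pq$.

The smallest case is $\mathcal B(4,2)$. This is the star with center $-3$ and legs $(-2)$,
$(-4)$, $(-4)$, $(-3,-2)$. Its substitution lives on a torus with seven holes, and replaces
fourteen twists by eight. The ball has $H_1\cong\Z/16$, in agreement with the determinant
$256=16^2$ of the graph.

\end{document}
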